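\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{\bf Hitting Induced Minors is Approximable and Has the
Erd\H{o}s--P\'osa Property When $K_{2,q}$ is Excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider deleting the fewest vertices of a graph so that no
  member of a fixed finite family $\F$ remains as an induced minor.
  Suppose that some member of $\F$ is an induced minor of a graph
  $K_{2,q}$, as is the case for interval deletion and chordal
  deletion.  For every such family we give a polynomial-time
  $O(\log^4\opt)$-approximation algorithm and prove an
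  Erd\H{o}s--P\'osa theorem.  We also show that one of these problems
  is W[1]-hard, even on chordal graphs.
\end{abstract}

\section{Introduction}

A graph $H$ is an \emph{induced minor} of a graph $G$ if it can be
obtained from $G$ by deleting vertices and contracting edges.
Equivalently, $G$ contains a \emph{model} of $H$: disjoint nonempty
connected vertex sets $B_u$, $u\in V(H)$, such that $G$ has an edge
between $B_u$ and $B_v$ exactly when $uv\in E(H)$.  For a family $\F$
of graphs, an \emph{$\F$-model} is a model of a member of $\F$, and a
graph is \emph{$\F$-free} if it has no $\F$-model.  Throughout the
paper, ``free'' refers to induced minors.  The problem
\textsc{$\F$-deletion} asks for a smallest set $X$ such that $G-X$ is
$\F$-free.  We denote its size by $\opt$.

Chordal graphs are the $C_4$-free graphs.  Interval graphs are defined
by five forbidden induced minors, namely $C_4$, the long claw, the
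whipping top, the net, and the tent: the class is closed under
contraction, and each obstruction of Lekkerkerker and
Boland~\cite{lb} contracts to one of the five.  Marx~\cite{marx}
proved that \textsc{chordal deletion} is fixed-parameter tractable,
and Cao and Marx~\cite{cm} proved the same for \textsc{interval
deletion}.  These algorithms, and the approximation and packing
theorems that followed them, rest on a close study of the particular
obstructions.

For ordinary minors there is a general theory.  Vertex deletion to
any minor-closed class is fixed-parameter tractable, by the graph
minor theorem and minor testing~\cite{rs13}.  If a planar graph is
excluded, then the obstructions have the Erd\H{o}s--P\'osa
property~\cite{rs5} and the problem has good approximation
algorithms~\cite{flmps,flms}.  It is natural to ask whether the
results on interval graphs belong to a similar theory of induced
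minors.  Planarity is not the right hypothesis here.  There is a
planar graph whose detection as an induced minor is
NP-hard~\cite{kl}, and already the models of $C_5$ lack the
Erd\H{o}s--P\'osa property~\cite{kk}.

We call a finite family $\F$ \emph{admissible} if one of its members
is an induced minor of $K_{2,q}$ for some $q\ge2$.  This holds if and
only if the minimal separators of $\F$-free graphs have bounded
independence number (see~\cite{dms}).  The other members of $\F$ are
arbitrary; they need not be planar or connected.  Since $C_4=K_{2,2}$,
both of the examples above are admissible.

\begin{theorem}[{\bf Approximation}]\label{thm:apx}
  For every admissible $\F$, there is a deterministic polynomial-time
  algorithm that, given any graph $G$, finds a set $X$ of
  $O(\opt\cdot\log^4(\opt+1))$ vertices such that $G-X$ is $\F$-free.
\end{theorem}

\begin{theorem}[{\bf Packing and covering}]\label{thm:ep}
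  For every admissible $\F$, there is a function $f$ such that, for
  every $k$, every graph $G$ has either $k$ vertex-disjoint
  $\F$-models or a set $X$ of at most $f(k)$ vertices such that $G-X$
  is $\F$-free.
\end{theorem}

The exact algorithms of~\cite{marx,cm} have no such generalization
unless $\mathrm{FPT}=\mathrm{W[1]}$, not even to subclasses of chordal
graphs.

\begin{theorem}[{\bf Hardness}]\label{thm:hard}
  There is a graph $H$ such that \textsc{$\{C_4,H\}$-deletion},
  parameterized by the solution size, is W[1]-hard on chordal graphs.
\end{theorem}

\textbf{Related work.}  \textsc{Interval deletion} has an
$8$-approximation~\cite{cao}, and \textsc{chordal deletion} has an
$O(\log^2n)$-approximation, even with weights~\cite{almsz}.  Kim and
Kwon~\cite{kk} proved Theorem~\ref{thm:ep} for $\F=\{C_4\}$, and
Agrawal et al.~\cite{almsz-ep} proved it for interval graphs, both
with $f(k)=O(k^2\log k)$.  We do not improve these bounds.  Our
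contribution is a single argument for all admissible families, for
which we know of no earlier general result.  Lokshtanov et
al.~\cite{lpsxz} study deletion problems in which the \emph{input}
excludes an induced minor, whereas our input is arbitrary.  The
induced Erd\H{o}s--P\'osa theorems of~\cite{crt,cmprr} pack pairwise
nonadjacent models and delete whole neighborhoods, so they do not
bound the number of deleted vertices.

\textbf{Our techniques.}  Separators of $\F$-free graphs may contain
large cliques, so they cannot be deleted.  Moreover, a long path in a
model cannot be replaced by an arbitrary short one, which might create
a forbidden adjacency.  The observation behind both positive results
is that, in a $K_{2,q}$-free graph, this danger is confined to a
bounded number of places.  Everywhere else a path can be rerouted.  It
can even be kept disjoint from other induced paths, because each of
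them has only a few vertices in any minimal separator.

Several tools are borrowed.  Separators made of a structured set and a
few more vertices were used for chordal graphs in~\cite{jp,almsz}, and
covering a set of small independence number by a few known sets is an
idea from~\cite{dfgkm}.  We use region growing~\cite{lr,enrs}, the
usual charging argument for expander decompositions, and iterative
reweighting~\cite{clarkson,bg}.  Passing through fractional packings
to prove Theorem~\ref{thm:ep} follows Alon's treatment of
$d$-intervals~\cite{alon}.

\textbf{Motivation.}  Admissible families describe \textsc{vertex
cover} ($\F=\{K_2\}$), \textsc{feedback vertex set} ($\F=\{K_3\}$),
and deletion to every class of chordal graphs defined by finitely many
forbidden induced minors.  They also describe deletion to graphs whose
minimal separators have independence number less than $q$.  On these
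graphs \textsc{maximum weight independent set} is solvable in
polynomial time~\cite{dms}, so a small deletion set is useful.
Finally, adding $K_{2,q}$ to $\F$ shows that on $K_{2,q}$-free inputs
Theorems~\ref{thm:apx} and~\ref{thm:ep} hold for \emph{every} finite
family.

\section{Outline}\label{sec:outline}

We fix a finite family $\F$ of nonempty graphs, each with at most $h$
vertices, and an integer $q\ge2$, and we put $\eta=2q-2$.  Hidden
constants and degrees of polynomials may depend on $\F$ and $q$.
Theorems~\ref{thm:hier}--\ref{thm:spread} do not assume that $\F$ is
admissible.  Let $\kappa=\kappa(G)$ be the least number of vertices
whose deletion makes $G$ $K_{2,q}$-free.  We write $\alpha(S)$ for the
independence number of $G[S]$.  A \emph{measure} $\mu$ gives the
vertices positive rational weights of sum $1$.  Logarithms are binary.

\paragraph{PHASE 1: Building a hierarchy.}
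Let $0<\lambda\le1/2$ and $L=\lceil\log_{4/3}(1/\lambda)\rceil$.  A
\emph{$\lambda$-hierarchy} of an induced subgraph $G'$ of $G$ is a
sequence $V(G')=V_0\supseteq V_1\supseteq\dots\supseteq V_L$ with the
following properties, where the components of $G[V_i]$ are called the
\emph{cells of level $i$}:
\begin{itemize}
\item $\alpha(C\setminus V_{i+1})\le\eta^2$ for each cell $C$ of level
  $i<L$; and
\item $\mu(C)\le\lambda$ for each cell $C$ of level $L$.
\end{itemize}
Deleting vertices only shrinks and splits cells, so it preserves both
properties.

\begin{theorem}{\bf [Hierarchies]}\label{thm:hier}
  Given $G$, $\mu$, and $\lambda$, we can find in polynomial time a
  set $X_0$ of $O(\kappa\log(\kappa+2)\log(1/\lambda))$ vertices and a
  $\lambda$-hierarchy of $G-X_0$.
\end{theorem}

\paragraph{PHASE 2: Shortening models.}
We take any remaining model and try to reroute it so that its measure
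becomes small.  Each failure reveals a sparse cut of a cell, which we
delete.

\begin{theorem}{\bf [Light models]}\label{thm:light}
  Given $G$, $\mu$, and a rational $0<\delta\le1/2$, we can find in
  polynomial time either
  \begin{enumerate}
  \item an $(\F\cup\{K_{2,q}\})$-model of measure at most $\delta$; or
  \item a set $X$ of
    $O(\kappa\log(\kappa+2)\log(1/\delta)+\delta^{-1}\log^4(1/\delta))$
    vertices such that $G-X$ is $(\F\cup\{K_{2,q}\})$-free.
  \end{enumerate}
\end{theorem}

\paragraph{PHASE 3: Reweighting.}
A light model contains a vertex of an optimal solution, so we can use
it to shift the measure toward that solution.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
  Choose $q$ so that $K_{2,q}$ is not $\F$-free.  Then every solution
  meets every model of $K_{2,q}$, and $\kappa\le\opt$.  We can test
  whether $\opt=0$ (Proposition~\ref{prop:find}), so assume
  $\opt\ge1$.  Let $n=|V(G)|$.

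  For $k=1,2,\dots$, give each vertex weight $1$ and perform the
  following round $\lfloor4k\log n\rfloor+1$ times.  Apply
  Theorem~\ref{thm:light} to the normalized weights, with
  $\delta=1/(2k)$.  If it returns a set $X$, output $X$ and stop.
  Otherwise, double the weights of the vertices of the returned model.

  Suppose that $k=\opt$ and that $t$ doublings have been made.  Some
  vertex of an optimal solution has weight at least $2^{t/k}$, while
  the total weight is at most $n(1+\frac1{2k})^t\le n2^{3t/(4k)}$.
  Hence $t\le4k\log n$.  The algorithm therefore stops at some
  $k\le\opt$, and $X$ has the claimed size.  All weights have
  polynomially many bits.
\end{proof}

\paragraph{Packing.}
Theorem~\ref{thm:ep} needs two more statements.  The first reduces it
to graphs excluding a larger $K_{2,Q}$.  The second turns a large
fractional packing in such a graph into an integral one.

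\begin{theorem}{\bf [Flowers]}\label{thm:flower}
  For all $q$ and $k$ there is $Q\ge2$ such that every graph has
  either $k$ disjoint models of $K_{2,q}$ or a set of at most $2k$
  vertices whose deletion leaves a $K_{2,Q}$-free graph.
\end{theorem}

\begin{theorem}{\bf [Spread models]}\label{thm:spread}
  For all $\F$, $Q$, and $k$ there is an integer $N\ge1$ with the
  following property.  Suppose that a $K_{2,Q}$-free graph has a
  probability distribution on $\F$-models under which each vertex is
  used with probability at most $1/N$.  Then it has $k$ disjoint
  $\F$-models.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
  Choose $q$ as above, and suppose that $G$ has no $k$ disjoint
  $\F$-models.  Then it has no $k$ disjoint models of $K_{2,q}$.  By
  Theorem~\ref{thm:flower}, deleting at most $2k$ vertices leaves a
  $K_{2,Q}$-free graph $G'$, and we may assume that $G'$ has an
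  $\F$-model.  The distribution in Theorem~\ref{thm:spread} does not
  exist in $G'$.  By linear programming duality, there are nonnegative
  rational vertex weights of sum $1$ under which every $\F$-model of
  $G'$ has weight more than $1/N$.  Averaging them with the uniform
  weights gives a measure under which every $\F$-model has weight more
  than $1/(2N)$.

  Apply Theorem~\ref{thm:light} to $G'$ and this measure, with $Q$ in
  place of $q$ and $\delta=1/(2N)$.  Here $\kappa=0$, and the first
  outcome is impossible.  The second gives a set meeting all
  $\F$-models of $G'$, of size bounded in terms of $\F$ and $k$.
\end{proof}

Section~\ref{sec:pre} collects basic facts.
Sections~\ref{sec:hier}--\ref{sec:spread} prove
Theorems~\ref{thm:hier}--\ref{thm:spread}, in this order.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and
Section~\ref{sec:remarks} lists open questions.

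\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple.  We identify paths, components, and
models with their vertex sets.  The open and closed neighborhoods of a
set $A$ are $N(A)$ and $N[A]$.  Two sets are \emph{anticomplete} if
they are disjoint and no edge joins them.  Since an induced path is
bipartite,
\begin{equation}\label{eq:path}
  |P\cap S|\le2\alpha(S)
  \quad\text{for every induced path $P$ and every vertex set $S$.}
\end{equation}

The sets $B_u$ of a model of $H$ are its \emph{branch sets}.  For each
edge $uv$ of $H$, fix an edge between $B_u$ and $B_v$ and call its ends
\emph{terminals}.  If $u$ is isolated, let any one vertex of $B_u$ be
a terminal.  Inside each branch set, join one terminal to every
terminal of that set by an induced path, called an \emph{arm}.  The
model is \emph{tidy} if each branch set is the union of its arms.
Every model contains a tidy one, and a tidy $\F$-model has at most
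$h^2$ arms.

A \emph{$q$-bundle} is a triple $(A,B,I)$, where $A$ and $B$ are
anticomplete connected sets and $I\subseteq N(A)\cap N(B)$ is an
independent set of size $q$.  It is a model of $K_{2,q}$.  Conversely,
every model of $K_{2,q}$ contains a $q$-bundle.  To see this, let $A$
and $B$ be the branch sets of the side of size two.  In each other
branch set take a shortest path from $N(A)$ to $N(B)$, put its last
vertex in $I$, and add its other vertices to $A$.  Consequently, in a
$K_{2,q}$-free graph,
\begin{equation}\label{eq:sep}
  \alpha(N(A)\cap N(B))<q
  \quad\text{for all anticomplete connected sets $A$ and $B$.}
\end{equation}
In particular, its minimal separators have independence number less
than $q$.

\begin{proposition}\label{prop:bundle}
  Let $A$ and $B$ be anticomplete connected sets, and let
  $C_1,\dots,C_q$ be pairwise anticomplete connected sets, each meeting
  both $A$ and $N[B]$.  Then there is a $q$-bundle
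  $(A\cup P_1\cup\dots\cup P_q,B,I)$ in which each $P_t$ is a path in
  $C_t\setminus N[B]$.
\end{proposition}
\begin{proof}
  Take a shortest path in $C_t$ from $A$ to $N[B]$.  Its last vertex
  lies in $N(B)$.  Put that vertex in $I$, and let $P_t$ be the rest
  of the path.
\end{proof}

The \emph{independence number} of a tree decomposition is the largest
$\alpha(S)$ over its bags $S$.

\begin{theorem}[\cite{dms}]\label{thm:dms}
  Every $K_{2,q}$-free graph has a tree decomposition of independence
  number at most $2q-2$.
\end{theorem}

\begin{theorem}[\cite{dfgkm}]\label{thm:dfgkm}
  For fixed $\eta$, there is a polynomial-time algorithm that either
  finds a tree decomposition of independence number at most $8\eta$ or
  correctly reports that none has independence number at most $\eta$.
\end{theorem}

\begin{proposition}\label{prop:find}
  In polynomial time we can find a $q$-bundle in a graph if one
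  exists.  If none exists, we can find a tidy $\F$-model or decide
  that there is none.
\end{proposition}
\begin{proof}
  Given a tree decomposition of bounded independence number, a model
  of a fixed graph $H$ can be found by the usual dynamic programming.
  Indeed, by~\eqref{eq:path} a tidy model has $O(1)$ vertices in each
  bag.  A state lists these vertices, their branch sets, and which of
  them are already connected inside their branch sets.  It also lists
  the completed branch sets and the edges of $H$ already realized.
  There are polynomially many states.

  Add the vertices of the input one at a time, and apply
  Theorem~\ref{thm:dfgkm} after each addition.  If it never fails, run
  the dynamic program on the whole graph.  At the first failure, the
  current graph contains $K_{2,q}$ by Theorem~\ref{thm:dms}.  Adding
  the last vertex to every bag of the previous decomposition gives
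  independence number at most $8\eta+1$, and we find the model there.
\end{proof}

The following form of region growing is used twice.

\begin{proposition}\label{prop:grow}
  Let $f\ge1$ be a step function on $(0,\lambda)$ with
  $\int_0^\lambda f\le W$.  Then for some $r\in(0,\lambda)$,
  \[
    f(r)\le\frac2\lambda\ln\Big(\frac{2W}\lambda\Big)\int_0^r f .
  \]
\end{proposition}
\begin{proof}
  Put $g(r)=\int_0^rf$.  As $g(\lambda/2)\ge\lambda/2$, we have
  $\int_{\lambda/2}^\lambda f/g=\ln(g(\lambda)/g(\lambda/2))
  \le\ln(2W/\lambda)$.  Choose $r$ where $f/g$ is at most its average
  on this interval.
\end{proof}

\section{Hierarchies}\label{sec:hier}

This section proves Theorem~\ref{thm:hier}.  The first lemma is
standard (compare~\cite{lr,enrs}).  We include a proof because we need
a ratio that does not depend on the order of the graph.

\begin{lemma}\label{lem:balanced}
  Let a graph with vertex weights $\mu$ and a number $M>0$ be given.
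  Let $s$ be the least number of vertices whose deletion leaves only
  components of weight at most $M/2$.  In polynomial time we can find
  $O(s\log(s+2))$ vertices whose deletion leaves only components of
  weight at most $3M/4$.
\end{lemma}
\begin{proof}
  For vertex lengths $y\ge0$, let $d_y(u,v)$ be the least length of a
  $u$-$v$ path, both ends included.  Minimize $W=\sum_vy(v)$ subject to
  \[
    \sum_v\mu(v)\max\{0,1-d_y(u,v)\}\le M/2
    \qquad\text{for every vertex $u$.}
  \]
  With variables for the truncated distances, this is a linear program
  of polynomial size.  The indicator of an optimal set is feasible, so
  $W\le s$.

  While some component $C$ has weight more than $3M/4$, choose $u\in C$
  and let $d(v)$ be the distance from $u$ to $v$ inside $C$.  For
  $0<r<1/3$ put
  \[
    B_r=\{v\in C:d(v)\le r\},\qquad
    T_r=\{v\in C:d(v)-y(v)\le r<d(v)\}.
  \]
  Then $u\in B_r\cup T_r$, and all neighbors of $B_r$ in $C$ lie in
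  $T_r$.  The constraint for $u$ gives $\mu(B_r)\le3M/4$.  Hence
  $B_r\ne C$ and $T_r\ne\emptyset$.  Moreover,
  $\int_0^r|T_\rho|\,d\rho\le y(B_r\cup T_r)\le W$.
  Proposition~\ref{prop:grow} yields $r$ with
  $|T_r|\le6\ln(6W)\,y(B_r\cup T_r)$, and we delete $T_r$.  No vertex
  of $B_r\cup T_r$ takes part in a later step.  So either nothing is
  deleted, or at most $6W\ln(6W)$ vertices are.
\end{proof}

\begin{lemma}\label{lem:separator}
  Given a nonempty induced subgraph $D$ of $G$, we can find in
  polynomial time sets $S,R\subseteq D$ such that $\alpha(S)\le\eta^2$,
  $|R|=O(\kappa(D)\log(\kappa(D)+2))$, and every component of $D-S-R$
  has measure at most $\frac34\mu(D)$.
\end{lemma}
\begin{proof}
  For the analysis, let $X^*$ be a set of $\kappa(D)$ vertices such
  that $D-X^*$ is $K_{2,q}$-free.

  We first order the vertices of $D$.  Let $U$ be the set of vertices
  not yet ordered.  For each $y\in U$, take a maximal collection of
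  disjoint independent sets of size $\eta+1$ in $N[y]\cap U$.  Let
  $R_y$ be their union and $S_y=(N[y]\cap U)\setminus R_y$, so that
  $\alpha(S_y)\le\eta$.  The next vertex is a $y$ minimizing $|R_y|$,
  and we record its current sets $R_y$ and $S_y$.

  Every recorded set satisfies $|R_y|\le(\eta+1)\kappa(D)$.  This is
  clear if $U\subseteq X^*$.  Otherwise, apply Theorem~\ref{thm:dms}
  to $G[U\setminus X^*]$.  Some vertex $y$ of this graph has its closed
  neighborhood inside one bag, and then each independent set chosen
  for $y$ meets $X^*$.

  Now try every set $Y$ of at most $\eta$ vertices of $D$, and apply
  Lemma~\ref{lem:balanced} to $D-\bigcup_{y\in Y}(S_y\cup R_y)$ with
  $M=\mu(D)$.  Take $Y$ for which the returned set $R'$ is smallest.
  Output $S=\bigcup_{y\in Y}S_y$ and $R=R'\cup\bigcup_{y\in Y}R_y$.
  Only the size of $R'$ remains to be bounded.

  The decomposition of $D-X^*$ given by Theorem~\ref{thm:dms} has a
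  bag $S^*$ such that each component of $D-X^*-S^*$ has measure at
  most $\mu(D)/2$.  Let $y_i$ be the first vertex of
  $S^*\setminus N[\{y_1,\dots,y_{i-1}\}]$ in our order, as long as this
  set is nonempty.  The $y_i$ are independent, so there are at most
  $\eta$ of them.  Let $v\in S^*$, and let $i$ be least with
  $v\in N[y_i]$.  Then $v$ does not precede $y_i$, so
  $v\in S_{y_i}\cup R_{y_i}$.  Thus for $Y=\{y_1,y_2,\dots\}$,
  Lemma~\ref{lem:balanced} applies with $s\le\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
  Let $U_0=V(G)$.  For $i=0,\dots,L-1$, apply
  Lemma~\ref{lem:separator} to each component $D$ of $G[U_i]$, and
  obtain $U_{i+1}$ by removing all the sets $S$ and $R$.  Let $X_0$ be
  the union of all the sets $R$, and put $V_i=U_i\setminus X_0$.  Each
  cell of level $i$ lies in a component of $G[U_i]$, so this is a
  $\lambda$-hierarchy.  The components $D$ of one level are disjoint,
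  hence $\sum_D\kappa(D)\le\kappa$.  Each level therefore adds
  $O(\kappa\log(\kappa+2))$ vertices to $X_0$.
\end{proof}

\section{Light models}\label{sec:light}

This section proves Theorem~\ref{thm:light}.  In its three lemmas we
work in an induced subgraph $G'$ of $G$ that has a $\lambda$-hierarchy
and in which each vertex has measure at most $\lambda$.  Put
\[
  \varphi=(2qh^2+1)\cdot\frac2\lambda\ln\frac2\lambda .
\]
A \emph{sparse cut} of a cell $C$ is a partition of $C$ into nonempty
sets $A,T,Z$ such that $A$ and $Z$ are anticomplete and
\[
  |T|\le\varphi\cdot\min\{\mu(A\cup T),\mu(Z\cup T)\}.
\]
A set $\Phi$ is \emph{avoidable} if it is empty, or if $G'$ is
$K_{2,q}$-free and $\Phi$ is covered by $h^2$ induced paths.

\begin{lemma}\label{lem:reroute}
  Let $\Phi$ be avoidable, let $C$ be a cell, and let $a$ and $b$ be
  joined by a path in $C\setminus\Phi$.  In polynomial time we can find
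  either a sparse cut of $C$ or an $a$-$b$ path in $C\setminus\Phi$ of
  measure at most $4\lambda$.
\end{lemma}
\begin{proof}
  For $v\in C\setminus\Phi$, let $d(v)$ be the least value of
  $\mu(P\setminus\{a\})$ over all $a$-$v$ paths $P$ in
  $C\setminus\Phi$.  Put $\Delta=d(b)-\mu(b)$.  If $\Delta\le2\lambda$,
  a lightest path will do, so assume $\Delta>2\lambda$.

  For $0<r<\Delta$, the set $B_r=\{v\in C\setminus\Phi:d(v)\le r\}$ is
  connected and contains $a$, and $b\notin N[B_r]$.  Let $Z_r$ be the
  component of $C\setminus N[B_r]$ containing $b$; it may contain
  vertices of $\Phi$.  Put $T_r=N(Z_r)\cap C$ and
  $A_r=C\setminus(Z_r\cup T_r)$.  Then $B_r\subseteq A_r$ and
  $T_r\subseteq N(B_r)$.

  Let $f(r)=|T_r\setminus\Phi|$.  Since some $a$-$b$ path in $C$ avoids
  $\Phi$, we have $f(r)\ge1$.  If $\Phi\ne\emptyset$,
  then~\eqref{eq:sep} gives $\alpha(T_r)<q$, and~\eqref{eq:path} gives
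  $|T_r\cap\Phi|\le2qh^2$.  In either case,
  \begin{equation}\label{eq:cut}
    |T_r|\le(2qh^2+1)f(r).
  \end{equation}

  A vertex $v\notin\Phi$ lies in $T_\rho$ only if
  $d(v)-\mu(v)\le\rho<d(v)$.  For $\rho\le r$ the set
  $T_\rho\subseteq N[B_r]$ misses $Z_r$.  For $\rho\ge r$ we have
  $Z_\rho\subseteq Z_r$, and so $T_\rho\subseteq Z_r\cup T_r$.  Hence
  \[
    \int_0^rf\le\mu(A_r\cup T_r),\qquad
    \int_r^\Delta f\le\mu(Z_r\cup T_r).
  \]
  Suppose first that $\int_0^{\Delta/2}f\le\int_{\Delta/2}^\Delta f$.
  Then for $r<\lambda$, the integral $\int_0^rf$ is at most both
  measures.  Proposition~\ref{prop:grow} with $W=1$, together
  with~\eqref{eq:cut}, gives a sparse cut $(A_r,T_r,Z_r)$.  In the
  other case, apply the same argument to $r\mapsto f(\Delta-r)$.  There
  are at most $|C|$ different partitions to try.
\end{proof}

For vertex sets $P$ and $F$, call a cell \emph{blocked} if it meets
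both of them.  The \emph{width} $w(P,F)$ is the largest number of
blocked cells on one level.  It is monotone and subadditive in each
argument, and adding a vertex to $P$ increases it by at most one.

\begin{lemma}\label{lem:shorten}
  Let $\Phi$ be avoidable, and let $P$ be an induced path disjoint from
  $F\cup\Phi$ with $w(P,F)\le w$, where $w\ge1$.  In polynomial time we
  can find either a sparse cut of a cell, or an induced path that has
  the same ends as $P$, avoids $F\cup\Phi$, and has measure at most
  $14\eta^2wL\lambda$.
\end{lemma}
\begin{proof}
  Call a vertex of $P$ an \emph{anchor} if it lies in
  $C\setminus V_{i+1}$ for a blocked cell $C$ of some level $i<L$.
  By~\eqref{eq:path} there are at most $2\eta^2wL$ anchors.  Removing
  them leaves at most $2\eta^2wL+1$ subpaths.

  Each subpath lies in a cell of level $0$.  If it lies in a blocked
  cell of level $i<L$, then it is contained in $V_{i+1}$, and hence in
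  a cell of level $i+1$.  So it lies in a cell of level $L$ or in an
  unblocked cell.  In the first case its measure is at most $\lambda$.
  In the second case the cell misses $F$, and we apply
  Lemma~\ref{lem:reroute} to the ends of the subpath.

  Unless a sparse cut is found, we obtain a walk between the ends of
  $P$ that avoids $F\cup\Phi$.  Its vertex set has measure at most
  $2\eta^2wL\lambda+4\lambda(2\eta^2wL+1)\le14\eta^2wL\lambda$, and it
  contains the required induced path.
\end{proof}

In a $K_{2,q}$-free graph, Proposition~\ref{prop:bundle} bounds the
widths that we need.  Before the graph has become $K_{2,q}$-free, we
must choose the model with care.

\begin{lemma}\label{lem:narrow}
  Given a $q$-bundle $(A,B,I)$ of $G'$, we can find in polynomial time
  a $q$-bundle $(A',B,I')$ of $G'$ with $w(A',N[B])\le q^2$.
\end{lemma}
\begin{proof}
  All widths in this proof are relative to $N[B]$.  If $A$ has width
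  less than $q$, we are done.  Otherwise, let $j$ be the largest level
  such that some component of $G[V_j\setminus N[B]]$ has width at least
  $q$.  Grow a connected set $A_0$ in this component, one vertex at a
  time, until its width is exactly $q$.

  There are $q$ cells of one level $i$ that meet both $A_0$ and $N[B]$,
  and they are pairwise anticomplete.  We have $i>j$, because $A_0$
  lies in a single cell on each level up to $j$.
  Proposition~\ref{prop:bundle} gives a bundle $(A',B,I')$ with
  $A'=A_0\cup P_1\cup\dots\cup P_q$, where each $P_t$ is a path in
  $V_i\setminus N[B]$.  By the choice of $j$, each $P_t$ has width less
  than $q$.  Thus $A'$ has width at most $q+q(q-1)=q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
  Choose a rational $\lambda=\Theta(\delta/\log(1/\delta))$ with
  $30\eta^2q^3h^3L\lambda\le\delta$.  Let $X$ consist of the set $X_0$
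  from Theorem~\ref{thm:hier} and the at most $1/\lambda$ vertices of
  measure more than $\lambda$.  Apply Proposition~\ref{prop:find} to
  $G'=G-X$ and proceed as below.  Whenever a sparse cut $(A,T,Z)$ is
  found, add $T$ to $X$ and start again, with the hierarchy restricted
  to the new graph $G'$.  This happens at most $|V(G)|$ times.

  \emph{Case 1: $G'$ has a $q$-bundle $(A,B,I)$.}  By
  Lemma~\ref{lem:narrow} we may assume $w(A,N[B])\le q^2$.  Choose a
  neighbor in $A$ of each vertex of $I$, and join the first of these
  neighbors to all of them by induced paths in $A$.  Apply
  Lemma~\ref{lem:shorten} to each path, with $F=N[B]$ and
  $\Phi=\emptyset$.  The union $A'$ of the new paths has measure at
  most $14\eta^2q^3L\lambda$, and $(A',B,I)$ is a $q$-bundle.  Now
  treat the bundle $(B,A',I)$ in the same way.  This may change $I$,
  but it leaves $A'$ unchanged.  The resulting bundle has measure at
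  most $28\eta^2q^3L\lambda+q\lambda\le\delta$, and we return it.

  \emph{Case 2: $G'$ is $K_{2,q}$-free and has a tidy model of some
  $H\in\F$.}  We replace the arms one at a time.  For an arm $P$ of
  $B_u$, let $\Phi$ be the union of the other current branch sets; it
  is avoidable.  Let $F$ be the union of the sets $N[B_v]$ over all
  $v\ne u$ with $uv\notin E(H)$.  Proposition~\ref{prop:bundle} gives
  $w(P,N[B_v])<q$ for each such $v$, so $w(P,F)\le hq$.  Replace $P$ by
  the path from Lemma~\ref{lem:shorten}.  The terminals are unchanged,
  and the new arm avoids $F\cup\Phi$, so we still have a tidy model of
  $H$.  At the end its measure is at most
  $14\eta^2qh^3L\lambda\le\delta$, and we return it.

  \emph{Case 3: $G'$ is $(\F\cup\{K_{2,q}\})$-free.}  We return $X$.

  It remains to count the vertices deleted in sparse cuts.  Consider a
  sparse cut $(A,T,Z)$ of a cell $C$ of level $i$, say with
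  $\mu(A)\le\mu(Z)$.  Charge $\varphi\mu(v)$ to each $v\in A\cup T$;
  this pays for $T$.  Afterwards each charged vertex is deleted, or
  lies in a cell of level $i$ of measure at most $\mu(C)/2$.  Since
  $|T|\ge1$, we have $\mu(C)\ge1/\varphi$.  So a vertex is charged at
  most $1+\log\varphi$ times on each level, and the total charge is at
  most
  \[
    \varphi(L+1)(1+\log\varphi)=O(\delta^{-1}\log^4(1/\delta)).\qedhere
  \]
\end{proof}

\section{Flowers}\label{sec:flower}

This section proves Theorem~\ref{thm:flower}.  We show that a very
large bundle contains many small ones that overlap in at most two
vertices.  The first lemma is a simple relative of the known results
on connecting many prescribed vertices by an induced subgraph (see,
e.g.,~\cite{aachs}).

\begin{lemma}\label{lem:spine}
  Let $m\ge1$, let $A$ be a connected set, and let $I\subseteq N(A)$ be
  an independent set with $|I|\ge2^m$.  Then there are an induced path
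  $S$ in $A$ (the \emph{spine}) and $m$ disjoint paths avoiding $S$
  (the \emph{legs}) with the following properties.  Each leg starts in
  $N(S)$, ends in $I$, and has all vertices but the last in $A$.  The
  legs with their ends removed are pairwise anticomplete induced paths,
  possibly empty.
\end{lemma}
\begin{proof}
  Keep only one edge from each vertex of $I$ to $A$.  In the resulting
  graph on $A\cup I$, take a minimal connected induced subgraph $J$
  containing $I$.  Take a breadth-first search tree of $J$ rooted in
  $A$.  It has at least $2^m$ leaves.

  If no root-to-leaf path of a rooted tree has more than $x$ children
  outside it, then the tree has at most $2^x$ leaves.  This follows by
  induction from $c\le2^{c-1}$, where $c$ is the number of children of
  the root.  Hence some root-to-leaf path of our tree has at least $m$
  children outside it.  Let $S$ be this path without its leaf.  It is
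  an induced path in $A$ with at least $m$ neighbors in $J$.

  Let $u$ be one of these neighbors.  If $u\in I$, its leg is $u$
  itself.  Otherwise $J-u$ is disconnected, by minimality.  Choose a
  component $K_u$ of $J-u$ that misses $S$.  It meets $I$, again by
  minimality, and the leg of $u$ is a shortest path from $u$ to $I$ in
  $J[K_u\cup\{u\}]$.  The set $K_u$ is a component of $J-N_J[S]$ whose
  only neighbor is $u$.  So the sets $K_u$ are distinct components,
  and they are pairwise anticomplete in $J$.  Since $J$ agrees with
  the original graph on $A\cap J$, the lemma follows.
\end{proof}

An \emph{$m$-flower} consists of a \emph{core} of at most two vertices
and $m$ \emph{petals}, all pairwise disjoint, such that
\begin{itemize}
\item each petal together with the core contains a $q$-bundle;
\item each petal is the disjoint union of at most $3q$ \emph{special}
  vertices and at most $2q+2$ paths, called \emph{strands}; and
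\item the union of all strands contains no clique of five vertices.
\end{itemize}

\begin{lemma}\label{lem:flower}
  For every $m$ there is $Q$ such that every $Q$-bundle contains an
  $m$-flower.
\end{lemma}
\begin{proof}
  Let $(A,B,I)$ be a $Q$-bundle.  Apply Lemma~\ref{lem:spine} to $A$
  and $I$, and then to $B$ and the last vertices of the legs obtained.
  If $Q$ is large enough, we get as many vertices of $I$ as we wish,
  each with a leg to a spine $S_A$ and a leg to a spine $S_B$.  For
  each of these legs, choose a vertex of its spine adjacent to its
  first vertex, and call it the \emph{position} of the leg.  By the
  pigeonhole principle and the Erd\H{o}s--Szekeres theorem, there is a
  sequence of $qm$ of these vertices of $I$ along which the positions
  on each spine are either constant or strictly monotone.

  The constant positions form the core.  Divide the sequence into $m$
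  groups of $q$ consecutive vertices.  The petal of a group consists of
  its $2q$ legs and, for each spine with nonconstant positions, the
  subpath spanned by the positions of the group.  Together with the
  core, it is a $q$-bundle whose independent set is the group.

  The special vertices are the ends of the legs.  The strands are the
  nonempty remainders of the legs and the subpaths of the spines.  A
  clique in the union of the strands lies in $A$ or in $B$.  It has at
  most two vertices on the spine and at most two on the legs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flower}]
  Suppose that $G$ has no $k$ disjoint models of $K_{2,q}$.  By
  Theorem~\ref{thm:dms} and Ramsey's theorem, there is $t_0=t_0(q)$
  such that $K_{2,q}$-free graphs of clique number at most $8$ have
  treewidth less than $t_0$.  By the grid minor theorem~\cite{rs5},
  there is $t=t(q,k)$ such that every graph of treewidth at least $t$
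  has $k$ disjoint subgraphs of treewidth at least $t_0$.  Hence every
  induced subgraph of $G$ of clique number at most $8$ has treewidth
  less than $t$.

  Put $c=6q+8t(q+1)+4$ and $m=ck^2$, and take $Q$ from
  Lemma~\ref{lem:flower}.  Repeatedly choose an $m$-flower that avoids
  the cores of all earlier ones.  If this stops before $k$ flowers are
  found, then deleting the cores leaves a $K_{2,Q}$-free graph, as
  required.  So suppose that we have $k$ flowers with disjoint cores.

  Consider two of them.  Their strands together induce a graph of
  clique number at most $8$, which has a tree decomposition with bags
  of size at most $t$.  Replace each vertex in a bag by the at most two
  strands containing it.  This gives a tree decomposition of the
  intersection graph of the strands, with bags of size at most $2t$.
  That graph has at most $4(q+1)m$ vertices, and hence at most
  $8t(q+1)m$ edges.  The special vertices account for at most $6qm$
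  further intersecting pairs of petals.  Finally, at most two petals of
  each flower meet the core of the other.

  Choose one petal of each flower, uniformly and independently, and add
  its core.  Two given sets obtained in this way intersect with
  probability at most $c/m=1/k^2$.  So for some choice all $k$ sets are
  disjoint.  Each contains a $q$-bundle, a contradiction.
\end{proof}

\section{Spread models}\label{sec:spread}

This section proves Theorem~\ref{thm:spread}.  Random models may be
long, and so they may well intersect.  We split each model into a
skeleton and a bounded number of paths.  Random skeletons will be
disjoint, and the paths can then be routed again.

Let $G$ be $K_{2,Q}$-free.  By Theorem~\ref{thm:dms} it has a tree
decomposition, on a tree $\mathcal T$, of independence number less
than $2Q$.  For a set $M$ of nodes, let $\beta(M)$ be the union of
their bags.  An \emph{$M$-region} is a component of $\mathcal T-M$.
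The nodes whose bags meet a connected vertex set form a subtree.  If
the set misses $\beta(M)$, this subtree is contained in one
$M$-region, and we say that the set \emph{lies in} that region.

We use the following standard fact.  If the nodes have nonnegative
weights of sum at most $\ell$, then there is a set $M$ of at most
$2\ell/\varepsilon$ nodes such that every $M$-region has weight at
most $\varepsilon$ and at most two neighbors in $M$.  To find it, root
the tree and repeatedly take a lowest node whose remaining subtree has
weight more than $\varepsilon$, discarding that subtree.  Then add all
lowest common ancestors of pairs of chosen nodes.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
  We may assume that the random model $Y$ is always tidy.  Put
  \[
    \ell=h^2Q,\qquad p=h^2(8Q\ell+1),\qquad
    \varepsilon=\frac1{6k^2(\ell+2p)},\qquad t=2Qk(h^2+p).
  \]
  In this proof, ``bounded'' means bounded in terms of $h$, $Q$, and
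  $k$.  We choose $N$ last.

  Let $B_u$ and $B_v$ be anticomplete branch sets of $Y$.  Consider the
  subtrees of $\mathcal T$ that correspond to paths of $G$ from $B_u$
  to $N[B_v]$.  Disjoint subtrees come from anticomplete paths, so by
  Proposition~\ref{prop:bundle} no $Q$ of them are pairwise disjoint.
  For subtrees of a tree, the packing number equals the piercing
  number~\cite{gl}.  Hence fewer than $Q$ nodes meet them all.  Let
  $\Lambda(Y)$ consist of such nodes for all ordered pairs $u,v$, so
  that $|\Lambda(Y)|\le\ell$.

  Give each node the weight equal to its probability of being in
  $\Lambda(Y)$.  We obtain a bounded set $M$ such that each $M$-region
  has at most two neighbors in $M$ and meets $\Lambda(Y)$ with
  probability at most $\varepsilon$.

  The \emph{fence} $F(Y)$ consists of the nodes of $M$ that are in
  $\Lambda(Y)$ or adjacent to an $M$-region meeting $\Lambda(Y)$.  It
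  has at most $2\ell$ nodes, and every $F(Y)$-region that meets
  $\Lambda(Y)$ is an $M$-region.  Removing $\beta(F(Y))$ from each arm
  of $Y$ leaves subpaths, which we call \emph{pieces}.
  By~\eqref{eq:path} there are at most $p$ of them.  A piece is
  \emph{free} if it lies in an $F(Y)$-region that misses $\Lambda(Y)$.

  \begin{claim}\label{cl:free}
    If a component $K$ of $G-\beta(F(Y))$ contains a free piece of
    $B_u$, then $K$ is anticomplete to every branch set $B_v$ that is
    anticomplete to $B_u$.
  \end{claim}
  \begin{proof}
    Otherwise $K$ contains a path from $B_u$ to $N[B_v]$ whose subtree
    misses $\Lambda(Y)$.
    \renewcommand{\qedsymbol}{$\lrcorner$}
  \end{proof}

  For each end of each free piece, choose a node whose bag contains it.
  Let $\Gamma(Y)$ be the set of these at most $2p$ nodes.  As before,
  there is a bounded set $M'\supseteq M$ such that each $M'$-region
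  meets $\Gamma(Y)$ with probability at most $\varepsilon$.

  If a free piece meets $\beta(M')$, consider its subpath from the
  first to the last vertex in $\beta(M')$.  We call this subpath a
  \emph{link} if it has an inner vertex.  The ends of a link are
  nonadjacent.  Remove from each arm the inner vertices of its links.
  The union of what remains is the \emph{skeleton} of $Y$.  It contains
  all terminals.

  \begin{claim}\label{cl:skeleton}
    The skeletons of two independent random models $Y,Y'$ intersect
    with probability at most $3(\ell+2p)\varepsilon+4Qh^2|M'|/N$.
  \end{claim}
  \begin{proof}
    By~\eqref{eq:path}, $Y$ has at most $4Qh^2|M'|$ vertices in
    $\beta(M')$.  Each belongs to $Y'$ with probability at most $1/N$.

    Any other common vertex lies in an $M'$-region $\rho'$, contained
    in an $M$-region $\rho$.  In the skeleton of $Y$, this vertex is
    either on a piece that is not free, or joined to an end of a free
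    piece by a path avoiding $\beta(M')$.  Thus $\rho$ meets
    $\Lambda(Y)$ or $\rho'$ meets $\Gamma(Y)$, and likewise for $Y'$.
    So one of three events occurs: some $M$-region meets both
    $\Lambda(Y)\cup\Gamma(Y)$ and $\Lambda(Y')$; the same holds with
    $Y$ and $Y'$ exchanged; or some $M'$-region meets both $\Gamma(Y)$
    and $\Gamma(Y')$.  By independence, each event has probability at
    most $(\ell+2p)\varepsilon$.
    \renewcommand{\qedsymbol}{$\lrcorner$}
  \end{proof}

  A link of $Y$ is \emph{thin} if its ends can be separated in
  $G-\beta(F(Y))$ by deleting at most $t$ other vertices.

  \begin{claim}\label{cl:thin}
    A bounded set of vertices meets all thin links of all models in the
    support of the distribution.
  \end{claim}
  \begin{proof}
    Give each link of a model $Y$ a \emph{type} $(F(Y),x,y)$, where
    $x,y\in M'$ are nodes whose bags contain its first and its last
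    vertex.  The number of types is bounded, so we consider one type.

    Two links are \emph{parallel} if their first vertices are equal or
    adjacent, and so are their last vertices.  Take a maximal family of
    pairwise nonparallel thin links of this type.  The bags of $x$ and
    $y$ have independence number less than $2Q$, so by Ramsey's theorem
    the family has at most $4^{2Q}$ members.  For each member $P$, fix
    a separator $T_P$ witnessing that it is thin.

    Every thin link $P'$ of this type is parallel to some member $P$.
    Together with the ends of $P$, it forms a connected set in the
    graph in which $T_P$ separates these ends.  Hence $P'$ meets $T_P$.
    \renewcommand{\qedsymbol}{$\lrcorner$}
  \end{proof}

  Sample $k$ models independently.  By Claims~\ref{cl:skeleton}
  and~\ref{cl:thin}, the probability that two skeletons intersect or
  some link is thin is at most $1/4+c/N$, where $c$ is bounded.  For
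  $N>2c$ we can therefore fix $k$ models with disjoint skeletons and no
  thin links.

  Keep the skeletons, and replace the links one at a time by new
  induced paths.  Consider a link of $Y$ with ends $a$ and $b$.  Let
  $\Phi$ consist of all vertices of the skeletons and of the earlier
  new paths, except $a$ and $b$.  It is covered by $k(h^2+p)$ induced
  paths.  If $\Phi$ separated $a$ from $b$ in $G-\beta(F(Y))$, it would
  contain a minimal $a$-$b$ separator of that graph.  By~\eqref{eq:sep}
  and~\eqref{eq:path}, this separator would have at most $t$ vertices,
  and the link would be thin.  So there is an induced $a$-$b$ path in
  $G-\beta(F(Y))-\Phi$, which we take as the new path.

  The new branch sets are connected, contain their terminals, and are
  pairwise disjoint over all $k$ models.  Suppose that $B_u$ and $B_v$
  were anticomplete in $Y$.  By Claim~\ref{cl:free}, each new path of
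  $B_u$ lies in a component of $G-\beta(F(Y))$ that is anticomplete to
  the old $B_v$, and symmetrically.  Such a component cannot also
  contain a new path of $B_v$, whose ends are in the old $B_v$.  Hence
  the new $B_u$ and $B_v$ are anticomplete, and we have $k$ disjoint
  $\F$-models.
\end{proof}

\section{Hardness}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}.  We reduce from
\textsc{rectangle stabbing}, which is W[1]-hard~\cite{dfrs}.  The input
consists of two disjoint copies of $\{1,\dots,m\}$, a list of pairs of
intervals $([s_1,e_1],[s_2,e_2])$, one interval in each copy, and a
parameter $k$.  The question is whether at most $k$ points can meet
every pair.  We may assume that each pair has a nonempty interval.  An
empty interval can then be replaced by a new private point, so we
assume that all intervals are nonempty.

The graph $H$ has a clique $c_1,c_1',c_2,c_2'$, each vertex of which
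has four private leaves.  For $i=1,2$, it has a vertex $b_i$ adjacent
to $c_i$ and $c_i'$, and a leaf $r_i$ attached to $b_i$.  Finally, $H$
has a triangle as a second component.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  Start with two paths $P_i=p^i_1\dots p^i_{2m}$, $i=1,2$.  For each
  pair of intervals, add $k+1$ \emph{gadgets}.  A gadget has four
  \emph{hubs} $x_1,y_1,x_2,y_2$, four private leaves on each hub, and a
  triangle called its \emph{marker}.  Join $x_i$ to
  $p^i_1,\dots,p^i_{2s_i-1}$, and join $y_i$ to
  $p^i_1,\dots,p^i_{2e_i-1}$.  Make all hubs of all gadgets pairwise
  adjacent.  Join each marker completely to the hubs of all
  \emph{other} gadgets.  The two \emph{segments} of a gadget are the
  paths $p^i_{2s_i-1}\dots p^i_{2e_i}$.

  The resulting graph is chordal.  Indeed, the leaves, then the
  markers, then each $P_i$ from its last vertex to its first, and then
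  the hubs form a perfect elimination ordering.  So only models of $H$
  have to be destroyed.

  A gadget together with its segments contains a model of $H$.  The
  hubs $x_i,y_i$ represent $c_i,c_i'$, the vertex $p^i_{2e_i}$
  represents $r_i$, and the rest of the segment represents $b_i$.  The
  leaves and the marker represent the private leaves and the triangle.

  \begin{claim}\label{cl:segments}
    Every model of $H$ contains both segments of some gadget.
  \end{claim}
  \begin{proof}
    A connected set without hubs lies in some $P_i$, in a marker, or in
    a leaf, and its neighborhood has independence number at most three.
    Hence each of the four \emph{central} branch sets, those of
    $c_1,c_1',c_2,c_2'$, contains a hub.  The hubs form a clique, so
    the branch sets of the triangle component contain no hub.  They
    therefore form the marker of some gadget.  The rest of the model is
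    anticomplete to this marker, and so uses only the four hubs of that
    gadget.  Each central branch set contains exactly one of them, and
    no other branch set contains a hub.

    The connected set $B_{b_i}\cup B_{r_i}$ is not a leaf.  It does not
    lie in another marker, because $B_{r_i}$ is anticomplete to the
    four hubs.  So it lies in a path $P_j$.  Only the central branch
    sets containing $x_j$ or $y_j$ can meet $N[P_j]$.  These are
    therefore the two adjacent to $B_{b_i}$.  In particular, $i=1$ and
    $i=2$ give different values of $j$.

    The branch set of $x_j$, together with $B_{b_i}$ and $B_{r_i}$,
    contains a path from $x_j$ to $B_{r_i}$ with no other hub.  After
    $x_j$, this path stays in $P_j$.  It enters $P_j$ at an index at
    most $2s_j-1$.  It ends at an index at least $2e_j$, since
    $B_{r_i}$ is anticomplete to $y_j$.  So it contains the segment.
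    \renewcommand{\qedsymbol}{$\lrcorner$}
  \end{proof}

  Suppose that at most $k$ points meet all pairs.  Delete $p^i_{2z}$
  for each chosen point $z$ of copy $i$.  By Claim~\ref{cl:segments},
  no model of $H$ remains.  Conversely, let $X$ be a set of at most $k$
  vertices meeting all models of $H$.  For each pair, $X$ misses one of
  its $k+1$ gadgets, and so it meets one of its segments.  Choosing the
  point $\lceil z/2\rceil$ of copy $i$ for each $p^i_z\in X$ gives at
  most $k$ points that meet all pairs.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Approximability and the Erd\H{o}s--P\'osa property extend from interval
graphs to all admissible families, while fixed-parameter tractability
does not, unless $\mathrm{FPT}=\mathrm{W[1]}$.  Our bounds are probably
far from optimal.  Is there a constant-factor approximation for every
admissible family, as there is for excluded planar minors~\cite{flms}?
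Our algorithm does not handle vertex costs: in~\eqref{eq:cut}, the
vertices of $T_r\cap\Phi$ are paid for by the other vertices of $T_r$.
The function in Theorem~\ref{thm:ep} grows very quickly, because of
the Ramsey arguments.  Can it be polynomial, as it is for chordal and
interval graphs?

Admissibility is sufficient but not necessary.  For example, both
conclusions are trivial when $\F$ consists of a long path.  It would be
interesting to determine the exact range of the two theorems.  A
natural next case is that of all finite $\F$ such that the $\F$-free
graphs have tree decompositions of bounded independence number.

\end{document}
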